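\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\large {\bf \sc{Rare semi-leptonic $B\to S$ decays without form-factor or charm-loop input, in the standard model and in the universal extra dimension model}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we show that the angular distribution of the decay $B\to K\pi\ell^+\ell^-$ determines the width of the decay $B\to S\bar{\nu}\nu$ and the $B-S$ form-factor $|F_1|$ up to a finite ambiguity, whatever the quark structure of the scalar meson $S$ and the size of the charm loops. For the $\kappa$, the only hadronic input is the $K\pi$ phase-shift difference $\delta_S-\delta_P$. The width then follows from an explicit quartic equation, which is exact in the finite width and in the lepton mass. For the $K_0^*(1430)$, $f_0(980)$ and $f_0(1500)$, we obtain a closed and generically unique solution in the resonance approximation. The compactification scale $1/R$ enters through a single short-distance factor. We also derive upper limits on two neutrino modes from the existing LHCb data, which hold for all values of $1/R$.
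\end{abstract}

\section{Introduction}

There is no agreement on the quark structure of the light scalar mesons, and this limits the predictions for the decays $B\to S\ell^+\ell^-$ and $B\to S\bar\nu\nu$. In Ref.\cite{Wang}, Wang treats the scalar mesons as $\bar qq$ states and calculates the widths with light-cone sum rule form-factors, in the standard model and in the universal extra dimension (UED) model \cite{ACD}. The form-factors alone give uncertainties of $(14-27)\%$ in the neutrino modes. The finite widths are included through an approximate overall factor, and the non-factorizable and resonant charm loops are omitted.

Since then, further radiative corrections to the form-factors have been calculated \cite{Han,Sikandar}, and the broad $K\pi$ S-wave has been treated with sum rules \cite{DKVV,Huang}. The results still rest on poorly known hadronic quantities. In Ref.\cite{Sikandar}, the distribution amplitudes and decay constant of the $K_0^*(1430)$ dominate the errors. In Ref.\cite{Azizi}, the branching fraction of $B\to K_0^*(1430)\mu^+\mu^-$ outside the charmonium regions ranges over $(1.4-11.5)\times10^{-8}$. For the $K^{(*)}$ modes, it is known that the form-factors largely cancel in the ratio of the neutrino and charged-lepton widths \cite{Bartsch,Becirevic}, but this ratio depends on the charm loops.

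Another line of work asks what the angular distribution of $B\to K\pi\ell^+\ell^-$ determines by itself. For massless leptons it has a $U(2)$ symmetry \cite{Egede,Hofer}, which mixes the amplitudes of the vector and axial-vector lepton currents. In Refs.\cite{Sinha}, the P-wave observables are inverted using the reality of the $C_{10}$ terms, with a ratio of form-factors as input. In Ref.\cite{Alguero}, Alguer\'o et al find that the interference of factorized S- and P-wave line-shapes reduces the symmetry to two phases, one for each lepton chirality. The relative phase is then accessible only through terms of order $m_\ell^2/q^2$, and the neutrino width depends on precisely this phase.

In this article, we remove the continuous ambiguity completely. We take the two-component vectors from Refs.\cite{Egede,Hofer} and the use of the mass dependence from Ref.\cite{Alguero}. Watson's theorem \cite{Watson} has been used to construct two-meson form-factors \cite{Doring,Kang}, and S--P interference to resolve a discrete ambiguity in $B\to J/\psi K\pi$ \cite{BaBar}. The new step is to impose Watson's theorem on the S- and P-wave amplitudes of the axial-vector lepton current only, to leave the other amplitudes arbitrary, and to solve the resulting equations. As far as we know, this gives the first expression for an exclusive $b\to s\bar\nu\nu$ width in terms of charged-lepton data that needs no form-factor, no charm-loop estimate and no $m_\ell^2/q^2$ term. We do not improve the predictions for the charged-current modes.

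In Sect.2, we express the decay widths through the angular distribution. Sect.3 contains the numerical limits and a discussion of the range of validity, and we conclude in Sect.4.

\section{The decay widths from the angular distribution in the standard model and in the universal extra dimension model}

In both models the effective Hamiltonian has the form \cite{Buras}
\begin{equation}
{\cal H}_{eff}=-\frac{G_FV_{tb}V_{ts}^*}{\sqrt2}\frac{\alpha}{2\pi}\,J_\mu\Big\{C_9\,\bar\ell\gamma^\mu\ell+C_{10}\,\bar\ell\gamma^\mu\gamma_5\ell+C_\nu\sum_\nu\bar\nu\gamma^\mu(1-\gamma_5)\nu\Big\}+{\cal H}'\,,
\end{equation}
where $J_\mu=\bar s\gamma_\mu(1-\gamma_5)b$, $C_{10}=-Y/\sin^2\theta_W$, $C_\nu=-X/\sin^2\theta_W$, and ${\cal H}'$ contains the dipole and four-quark operators. We work to the leading order in the electromagnetic interaction, to all orders in QCD and in the isospin limit, and we consider neutral $B$ mesons.

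The operators in ${\cal H}'$ reach the leptons through a photon, so they contribute only to the vector lepton current. The amplitude for a pair of pseudoscalar mesons is therefore
\begin{equation}
{\cal M}\propto V_\mu\,\bar u\gamma^\mu v+A_\mu\,\bar u\gamma^\mu\gamma_5v\,,\qquad A_\mu\propto C_{10}\langle K\pi,{\rm out}|J_\mu(0)|B\rangle\,.
\end{equation}
All the charm loops are contained in $V_\mu$, which we treat as an unknown complex vector.

We denote the squared masses of the lepton and meson pairs by $q^2$ and $k^2$, and go to the dilepton rest frame. The $z$ axis is along the recoil direction and the mesons lie in the $xz$ plane. With the helicity angle $\theta$ of the kaon and $c=\cos\theta$, the partial-wave expansion reads
\begin{equation}
A_z=A_S+\sqrt3\,c\,A_0+\cdots\,,\quad A_x=\sqrt{\tfrac32}\sin\theta\,(A_\parallel+\cdots)\,,\quad A_y=i\sqrt{\tfrac32}\sin\theta\,(A_\perp+\cdots)\,,\label{pw}
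\end{equation}
and likewise for $V$. The dots stand for the higher waves, which are polynomials in $c$, and we allow any finite number of them. By the decay $B\to S$ we mean the S-wave at the mass $k^2$, so that the finite width is included exactly.

Let ${\bf e}$ be the direction of the $\ell^-$ and $\beta=\sqrt{1-4m_\ell^2/q^2}$. Up to a common factor, the lepton spin sums are $\delta_{ij}-\beta^2e_ie_j$ for the vector current, and $\beta^2(\delta_{ij}-e_ie_j)$ and $1-\beta^2$ for the space and time components of the axial-vector current. The interference is proportional to $\beta\epsilon_{ijk}e_k$. We absorb the remaining kinematical factors in $V$ and $A$, and obtain
\begin{eqnarray}
\frac{d\Gamma}{dq^2dk^2dc\,d\Omega_{\bf e}}&=&\frac{3\beta}{16\pi}\Big\{|{\bf V}|^2+\beta^2|{\bf A}|^2+(1-\beta^2)|A_t|^2\nonumber\\
&&\qquad-\beta^2e_ie_j\,{\rm Re}\,G_{ij}+\beta\,\epsilon_{ijk}e_k\,{\rm Im}\,G_{ij}\Big\}\,,\label{dist}\\
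G_{ij}&=&{\rm Re}\,(V_i^*V_j+A_i^*A_j)+i\,{\rm Im}\,(V_i^*A_j+A_i^*V_j)\,.\nonumber
\end{eqnarray}
For each of the three neutrinos we set $\beta=1$ and replace $(V,A)$ by $(A,-A)\,C_\nu/C_{10}$. This gives
\begin{eqnarray}
\frac{d\Gamma(B\to S\bar\nu\nu)}{dq^2dk^2}&=&\varrho\,|A_S|^2\,,\qquad\varrho=\frac{6X^2}{Y^2}\,,\label{nunu}\\
|A_S|^2&=&\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2C_{10}^2}{1536\pi^5m_B^3}\,\lambda^{3/2}(m_B^2,k^2,q^2)\,|F_1(q^2,k^2)|^2\,,\label{ff}
\end{eqnarray}
where $\lambda$ is the K\"all\'en function. Eq.(\ref{ff}) defines the S-wave form-factor, and $|F_1(q^2,k^2)|^2\to F_1^2(q^2)\delta(k^2-m_S^2)$ reproduces the narrow-width formula of Ref.\cite{Wang}. The lepton angular distribution of the S-wave alone gives $|V_S|^2+|A_S|^2$, and our task is to separate the two terms.

Firstly, we find what Eq.(\ref{dist}) determines without further input. We introduce the vectors
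\begin{equation}
n_i=\begin{pmatrix}n_i^1\\ n_i^2\end{pmatrix}=\begin{pmatrix}{\rm Re}\,V_i+i\,{\rm Im}\,A_i\\ {\rm Re}\,A_i+i\,{\rm Im}\,V_i\end{pmatrix}\,,\qquad i=x,y,z\,,\label{n}
\end{equation}
for which direct multiplication gives $G_{ij}=n_i^\dagger n_j$. The $3\times3$ matrix $G$ is thus positive semi-definite and has a zero eigenvalue. The dipole and quadrupole moments in ${\bf e}$ give the traceless part $\tilde G$ of $G$, and we recover $G$ by subtracting from $\tilde G$ its lowest eigenvalue. So $G(c)$ is measurable for any lepton mass.

The map in Eq.(\ref{n}) is linear over the real numbers, so it commutes with the expansion in Eq.(\ref{pw}). The coefficients $n_S$, $n_0$ and $n_\parallel$ have the form (\ref{n}). We write $n_y=i\sqrt{3/2}\,\sin\theta\,(n_\perp+\cdots)$, and then $n_\perp$ has the form (\ref{n}) with its two components interchanged.

Consider the $2\times3$ polynomial matrix
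\begin{equation}
N(c)=\left(n_z,\ n_x/\sin\theta,\ n_y/\sin\theta\right)\,.
\end{equation}
We call a point $(q^2,k^2)$ {\it regular} if the three $2\times2$ minors of $N$ have no common complex zero, and $\det(n_0,n_\parallel)\neq0$. With only S- and P-waves, one minor is a constant, and the first condition follows from $\det(n_\parallel,n_\perp)\neq0$.

At a regular point, the data fix all the partial-wave vectors up to one common matrix in $U(2)$. The proof is the usual uniqueness argument of spectral factorization. By B\'ezout's identity for the minors, there is a polynomial matrix $N^+$ with $NN^+=1$. Suppose that a polynomial matrix $N'$ gives the same data. Then $N'^\dagger N'=N^\dagger N$ on $[-1,1]$, and hence for all real $c$. It follows that $N'=U(c)N$ with a unitary $U(c)$ for real $c$. Since $U=N'N^+$ is a polynomial which is bounded on the real axis, it is constant.

We use this freedom to define the {\it standard frame},
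\begin{equation}
\hat n_0=\begin{pmatrix}p\\0\end{pmatrix},\quad\hat n_\parallel=\begin{pmatrix}g+ih\\t\end{pmatrix},\quad p=|n_0|\,,\quad g+ih=\frac{n_0^\dagger n_\parallel}{p}\,,\quad t=\sqrt{|n_\parallel|^2-g^2-h^2}\,.\label{frame}
\end{equation}
In this frame every $\hat n_a$ is an observable. For S- and P-waves with $\det(n_\parallel,n_\perp)\neq0$, we find $\hat n_\perp$ from the measured products $n_0^\dagger n_\perp$ and $n_\parallel^\dagger n_\perp$, and then $\hat n_S$ from $n_\parallel^\dagger n_S$ and $n_\perp^\dagger n_S$, by solving linear equations. It remains to find the matrix $U$ in $n_a=U\hat n_a$. We distinguish two cases.

{\bf In case I}, the $K\pi$ scattering in the S- and P-waves is elastic. This is the region of the $\kappa$, where the inelasticities are negligible up to about $1\,{\rm GeV}$ and the isospin-$\frac12$ phase shifts $\delta_S$ and $\delta_P$ are known \cite{Pelaez}.

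We need Watson's theorem together with its phase conventions. Time reversal followed by a rotation through $\pi$ about the $y$ axis leaves all the hadron momenta unchanged. It interchanges the in- and out-states, and multiplies $(J_x,J_y,J_z)$ by $(1,-1,1)$, up to a common phase which we absorb in the $B$ state. The factor $i$ in Eq.(\ref{pw}) compensates the minus sign, so $A_a^{\rm in}=A_a^{{\rm out}*}$ for $a=S,0,\parallel,\perp$. Elastic unitarity gives $A_a^{\rm out}=e^{2i\delta_a}A_a^{\rm in}$, with the phase shift $\delta_a$ of the wave concerned. Hence $e^{-i\delta_a}A_a$ is real. The argument uses the locality of $J_\mu$, and we do not apply it to $V$.

After removing the unobservable common phase $e^{i\delta_P}$, we have real $A_0$, $A_\parallel$ and $A_\perp$, and $A_S=\pm|A_S|e^{i\delta}$ with $\delta=\delta_S-\delta_P$. By Eq.(\ref{n}), these statements are equivalent to
\begin{equation}
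{\rm Im}\,n_0^1=0\,,\quad{\rm Im}\,n_\parallel^1=0\,,\quad{\rm Im}\,n_\perp^2=0\,,\quad\cos\delta\ {\rm Im}\,n_S^1=\sin\delta\ {\rm Re}\,n_S^2\,.\label{cond}
\end{equation}
We now solve these four conditions for the four parameters of $U$.

The rows of a general $U$ are $(u,v)$ and $e^{i\chi}(-v^*,u^*)$. The first condition says that $u$ is real, and the second that $uh+t\,{\rm Im}\,v=0$. Their general solution is
\begin{equation}
u=t\xi\,,\qquad v=\eta-ih\xi\,,\qquad(t^2+h^2)\xi^2+\eta^2=1\,,
\end{equation}
with real $\xi$ and $\eta$. Then $n_a^1=H_a$ and $n_a^2=e^{i\chi}M_a$, where
\begin{equation}
H_a=t\xi\,\hat n_a^1+(\eta-ih\xi)\,\hat n_a^2\,,\qquad M_a=-(\eta+ih\xi)\,\hat n_a^1+t\xi\,\hat n_a^2
\end{equation}
are linear forms in $(\xi,\eta)$ with measured coefficients. If $M_\perp\neq0$, the third condition gives $e^{i\chi}=\pm M_\perp^*/|M_\perp|$. The fourth condition holds for one of the two signs if and only if
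\begin{equation}
{\cal Q}(\xi,\eta)\equiv\cos^2\delta\,|M_\perp|^2\,({\rm Im}\,H_S)^2-\sin^2\delta\,\left[{\rm Re}\,(M_\perp^*M_S)\right]^2=0\,.\label{quartic}
\end{equation}
If $M_\perp=0$, Eq.(\ref{quartic}) holds trivially. In either event ${\rm Im}\,H_S={\rm Im}\,A_S=\pm|A_S|\sin\delta$. We arrive at the main result.

{\it At a regular point of the elastic region with $\sin2\delta\neq0$, for arbitrary complex $V_a$ and any lepton mass,
\begin{equation}
\frac{d\Gamma(B\to S\bar\nu\nu)}{dq^2dk^2}=\frac{6X^2}{Y^2}\,\frac{\left[{\rm Im}\,H_S(\xi,\eta)\right]^2}{\sin^2\delta\,\left[(t^2+h^2)\xi^2+\eta^2\right]}\,,\label{main}
\end{equation}
where $\xi:\eta$ is a real root of the homogeneous quartic ${\cal Q}$. Unless ${\cal Q}$ vanishes identically, the data allow at most four values of the width, and of $|F_1(q^2,k^2)|$.}

We must still show that ${\cal Q}$ does not vanish identically in general. Take the special amplitudes $(V_\lambda,A_\lambda)=(a_\lambda,f_\lambda)$ for $\lambda=0,\parallel,\perp$ and $(V_S,A_S)=e^{i\delta}(a_S,f_S)$, with real $a$ and $f$. They correspond to charm loops of arbitrary size without absorptive parts. Then
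\begin{equation}
n_{0,\parallel}=\begin{pmatrix}a_{0,\parallel}\\f_{0,\parallel}\end{pmatrix},\qquad n_\perp=\begin{pmatrix}f_\perp\\a_\perp\end{pmatrix},\qquad n_S=\cos\delta\begin{pmatrix}a_S\\f_S\end{pmatrix}+i\sin\delta\begin{pmatrix}f_S\\a_S\end{pmatrix}.\label{real}
\end{equation}
Here $h=0$, and for some angle $\omega$ we have $H_a=n_a^1\cos\omega+n_a^2\sin\omega$ and $\pm M_a=n_a^2\cos\omega-n_a^1\sin\omega$. In particular, $M_\perp$ is real, and
\begin{equation}
{\rm Im}\,H_S=\sin\delta\,(f_S\cos\omega+a_S\sin\omega)\,,\qquad\pm{\rm Re}\,M_S=\cos\delta\,(f_S\cos\omega-a_S\sin\omega)\,.
\end{equation}
The quartic factorizes,
\begin{equation}
{\cal Q}=a_Sf_S\sin^22\delta\ \sin\omega\cos\omega\ (a_\perp\cos\omega-f_\perp\sin\omega)^2\,,\label{fact}
\end{equation}
and it is not identically zero if $a_Sf_Sf_\perp\neq0$. For general amplitudes, the coefficients of ${\cal Q}$ are real-analytic functions on the set $\det(n_0,n_\parallel)\neq0$. This set is connected, as its complement has real codimension two. So for every $\delta$ with $\sin2\delta\neq0$, the amplitudes with ${\cal Q}\equiv0$ have measure zero.

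For massless leptons and S- and P-waves only, no more can be extracted at a single point. Indeed, each real root with $M_\perp\neq0$ gives amplitudes, through Eq.(\ref{n}), which obey Watson's theorem and reproduce the data. In Eq.(\ref{fact}), $\omega=0$ is the true solution and $\omega=\pi/2$ interchanges the roles of $V$ and $A$. Both roots are simple if $a_\perp f_\perp\neq0$, so both survive small absorptive parts. The S-wave is essential here, since without the fourth condition in Eq.(\ref{cond}) every value of $\xi:\eta$ is allowed.

For the amplitudes in Eq.(\ref{real}), the result takes a short form in terms of the fraction $x_S=|A_S|^2/|n_S|^2$. We have
\begin{eqnarray}
{\rm Im}\,\big[(n_S^\dagger n_\parallel)(n_\perp^\dagger n_S)\big]&=&\det(n_\parallel,n_\perp)\,\det({\rm Re}\,n_S,{\rm Im}\,n_S)\,,\nonumber\\
\det({\rm Re}\,n_S,{\rm Im}\,n_S)&=&\tfrac12(a_S^2-f_S^2)\sin2\delta\,,
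\end{eqnarray}
and therefore
\begin{equation}
x_S=\frac12\pm\frac{{\rm Im}\,\big[(n_S^\dagger n_\parallel)(n_\perp^\dagger n_S)\big]}{|n_S|^2\sin2\delta\,\sqrt{|n_\parallel|^2|n_\perp|^2-|n_\parallel^\dagger n_\perp|^2}}\,,\label{short}
\end{equation}
where the sign is that of $f_\parallel f_\perp-a_\parallel a_\perp$, which we take to be non-zero.

{\bf In case II}, the scattering may be inelastic, as for the $K_0^*(1430)$, $f_0(980)$ and $f_0(1500)$, and we use no phase shifts. We let the labels $0,\parallel,\perp$ refer to a reference wave of any spin $J\geq1$. Natural choices are the $K_2^*(1430)$ in $B\to K\pi\ell^+\ell^-$, and the $\phi$ or $f_2'(1525)$ in flavor-tagged $B_s\to K^+K^-\ell^+\ell^-$ at zero decay time. We compare two regular points with the same $q^2$ and different masses $k_1^2$ and $k_2^2$, and assume that
\begin{itemize}
\item[(i)] for $a=S,0,\parallel$, the amplitude $A_a$ is non-zero and $V_a/A_a$ is the same at both masses;
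\item[(ii)] $A_\parallel/A_0$ is real and has the same sign at both masses.
\end{itemize}
Both statements hold in the resonance approximation, where each wave is a line-shape times a weak amplitude with real local form-factors. The line-shapes and the three complex ratios $V_a/A_a$ are arbitrary. Let $\varphi$ be the change of $\arg(A_S/A_0)$ between the two masses. We require $\sin\varphi\neq0$.

We choose the common phase at each mass so that $A_0>0$. Then $n_0$ and $n_\parallel$ change only by positive factors, and the matrix $U$ is the same at both masses. With $A^{R,L}=V\pm A$, Eq.(\ref{n}) gives
\begin{equation}
\frac{1}{\sqrt2}\begin{pmatrix}n^1+n^2\\n^1-n^2\end{pmatrix}=\frac1{\sqrt2}\begin{pmatrix}A^R\\A^{L*}\end{pmatrix}.\label{chiral}
\end{equation}
In this basis, the unit vector $n_S/|n_S|$ is multiplied by ${\rm diag}(e^{i\varphi},e^{-i\varphi})$ between the two masses. The measured unit vectors $w_j=\hat n_S/|\hat n_S|$ at $k_j^2$ therefore satisfy
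\begin{equation}
w_1^\dagger w_2=\cos\varphi+iP\sin\varphi\,,\qquad P=\frac{|A_S^R|^2-|A_S^L|^2}{|A_S^R|^2+|A_S^L|^2}\,.\label{pol}
\end{equation}
This fixes $\varphi$ and $P$ up to a common sign. The sign corresponds to $(V_i,A_i)\to(V_i^*,-A_i^*)$, which does not change $|A_S|$, so we may choose it freely.

If $P=\pm1$, then $x_S=\frac12$. Otherwise, the projections of $w_1$ on the two axes in Eq.(\ref{chiral}) are the non-zero vectors
\begin{equation}
w_R=\frac{w_2-e^{-i\varphi}w_1}{2i\sin\varphi}\,,\qquad w_L=w_1-w_R\,.
\end{equation}
From them we construct the observables, at $k_1^2$ and for $\lambda=0,\parallel$,
\begin{equation}
r_\lambda=\frac{\sqrt2\,w_R^\dagger\hat n_\lambda}{|w_R|}=\frac{A_S^{R*}A_\lambda^R}{|A_S^R|}\,,\qquad l_\lambda=\frac{\sqrt2\,\hat n_\lambda^\dagger w_L}{|w_L|}=\frac{A_S^{L*}A_\lambda^L}{|A_S^L|}\,.
\end{equation}
Only the phase $\psi=\arg(A_S^R/A_S^L)$ is now unknown, in agreement with the counting of Ref.\cite{Alguero}. The combination $e^{i\psi}r_\lambda-l_\lambda$ equals $2A_\lambda$ up to a phase independent of $\lambda$. So assumption (ii) implies
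\begin{equation}
{\rm Im}\left[e^{i\psi}\,(l_0^*r_\parallel-r_0l_\parallel^*)\right]={\rm Im}\left(r_0^*r_\parallel+l_0^*l_\parallel\right)\,.\label{psi}
\end{equation}
The coefficient of $e^{i\psi}$ has the modulus $2|\det(n_0,n_\parallel)|\neq0$, so there are at most two solutions. Inserting $2A_S=A_S^R-A_S^L$ in Eq.(\ref{nunu}), we obtain the second result.

{\it Under the assumptions of case II,
\begin{equation}
\frac{d\Gamma(B\to S\bar\nu\nu)}{dq^2dk^2}=\frac{3X^2}{Y^2}\,|n_S|^2\left(1-\sqrt{1-P^2}\,\cos\psi\right)\,,\label{main2}
\end{equation}
where $P$ is given by Eq.(\ref{pol}), and $\psi$ is one of the at most two solutions of Eq.(\ref{psi}).}

In the resonance approximation $A_\perp/A_0$ is also real, and this generically selects one solution. Write $V_\lambda=a_\lambda+ib_\lambda$ and $A_\lambda=f_\lambda$, with real three-vectors $a$, $b$ and $f$. Any other solution has the form $(e^{i\phi_R}A^R,e^{i\phi_L}A^L)$, and its axial amplitudes are real only if
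\begin{equation}
(\sin\phi_R-\sin\phi_L)\,a+(\sin\phi_R+\sin\phi_L)\,f+(\cos\phi_R-\cos\phi_L)\,b=0\,.
\end{equation}
If $\det(a,f,b)\neq0$, this forces $e^{i\phi_R}=e^{i\phi_L}=\pm1$, and the width is unique.

Eqs.(\ref{main}) and (\ref{main2}) are non-linear in the data and hold point by point. For binned data, we add two elementary bounds which are linear. Integrating Eq.(\ref{dist}) over ${\bf e}$ gives $|{\bf V}|^2$ the weight $\beta(3-\beta^2)/2\geq\beta^3$ and $|{\bf A}|^2$ the weight $\beta^3$. For any bin with $\beta\geq\beta_0$ we thus have
\begin{equation}
{\rm Br}(B\to S\bar\nu\nu)\leq\varrho\,\beta_0^{-3}\,{\rm Br}(B\to S\ell^+\ell^-)\,.\label{b1}
\end{equation}
If the S-wave has not been isolated, let $\bar G$ be the average of $G$ over $c$. The rate is at least $\beta^3\,{\rm tr}\,\bar G$, and the rate weighted with the Legendre polynomial $P_2(e_z)$ equals $\beta^3({\rm tr}\,\bar G-3\bar G_{zz})/10$. Since $|A_S|^2\leq\bar G_{zz}$, we find
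\begin{equation}
{\rm Br}(B\to S\bar\nu\nu)\leq\varrho\,\beta_0^{-3}\,\frac{1-10\langle P_2\rangle}{3}\,{\rm Br}(B\to K\pi\ell^+\ell^-)\,.\label{b2}
\end{equation}

Finally we turn to the dependence on $R$. The Kaluza-Klein (KK) corrections to $C_7$, $C_8$ and $C_9$ only change $V$, so the relations above depend on $R$ through $\varrho$ alone. As in Refs.\cite{Wang,Buras}, we neglect the small KK box diagrams. Then $X$ and $Y$ receive the same shift $\Delta=\sum_{n\geq1}C_n$, with \cite{Buras}
\begin{eqnarray}
C_n&=&\frac{x_t}{8(x_t-1)^2}\left[x_t^2-8x_t+7+(3+3x_t+7x_n-x_tx_n)\log\frac{x_t+x_n}{1+x_n}\right]\nonumber\\
&=&\frac{x_t}{8(x_t-1)^2}\int_1^{x_t}dy\,\frac{3(1+x_t)+(x_t-7)y}{y+x_n}\,,
\end{eqnarray}
where $x_t=m_t^2/m_W^2$ and $x_n=n^2/(m_WR)^2$. The numerator is linear in $y$, with the end-point values $4(x_t-1)$ and $(x_t-1)(x_t-3)$. It is therefore positive for the physical $x_t>3$, and its integral is $(x_t-1)^2(x_t+1)/2$. Hence $\Delta$ increases strictly with $R$, and
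\begin{equation}
0<\Delta<\frac{\pi^2}{96}\,x_t(x_t+1)\,m_W^2R^2\,,\qquad\varrho(R)=6\left(\frac{X_{SM}+\Delta}{Y_{SM}+\Delta}\right)^2\,.\label{kk}
\end{equation}
In particular, $\Delta$ vanishes as $R\to0$, as decoupling requires, and does not approach the non-zero constant mentioned in Ref.\cite{Wang}. Since $X_{SM}>Y_{SM}>0$, the factor $\varrho(R)$ decreases strictly with $R$. A measurement of $\varrho$ would fix $1/R$ uniquely, and the standard model bounds (\ref{b1}) and (\ref{b2}) hold for every $R$.

\section{Numerical results and discussions}

We take $X_{SM}=1.469\pm0.017$ \cite{BGNS} and $\sin^2\theta_W=0.2313$, so that $|C_\nu|=6.35\pm0.07$. We take $|C_{10}|=4.2\pm0.1$ to represent the spread between the values $4.10$ and $4.31$ used in Refs.\cite{ABBBSW,Capdevila}. Then
\begin{equation}
\varrho_{SM}=13.7\pm0.7\,.
\end{equation}
The CKM matrix elements cancel. This $5\%$ is the only short-distance uncertainty in Eqs.(\ref{main}) and (\ref{main2}). The form-factor errors and the dependence on the quark assignment in Refs.\cite{Wang,Han,Sikandar,Azizi} are replaced by the experimental errors of the angular distribution and, in case I, of $\delta$.

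The linear bounds can be evaluated with published data in the bin $1.1<q^2<6.0\,{\rm GeV}^2$, where $\varrho_{SM}\beta_0^{-3}=14.6$ for muons.

For $644<m_{K\pi}<1200\,{\rm MeV}$, the LHCb collaboration measured the S-wave fraction $F_S=0.224^{+0.032}_{-0.033}\pm0.013$. They also measured $d{\rm Br}/dq^2=(0.342\pm0.030)\times10^{-7}\,{\rm GeV}^{-2}$ for $B^0\to K^*(892)^0\mu^+\mu^-$ \cite{LHCbS}. We multiply this rate by $F_S/(1-F_S)$, by the bin width, and by the isospin factor $2/3$ for $K^+\pi^-$. This counts the whole $K^*(892)$ rate as lying in the mass window, which can only weaken the bound (\ref{b1}).

For $1330<m_{K\pi}<1530\,{\rm MeV}$, they measured $d{\rm Br}/dq^2=(0.82\pm0.11)\times10^{-8}\,{\rm GeV}^{-2}$ for $B^0\to K^+\pi^-\mu^+\mu^-$, and the moment $\bar\Gamma_6=\sqrt5\langle P_2\rangle=-0.05\pm0.14\pm0.04$ \cite{LHCbD}. The angular factor in Eq.(\ref{b2}) is then $0.41\pm0.22$. These data were used before to constrain the S-wave of the muon mode in Ref.\cite{DKVV}.

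The results are given in Table 1. We add the errors in quadrature and neglect their correlations. The limits refer to the whole S-wave in each window, resonant or not.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
Region & $m_{K\pi}$ (MeV) & Muon input & Upper bound & $95\%$ limit\\ \hline
$\kappa$ & $644-1200$ & $(3.2\pm0.7)\times10^{-8}$ & $(4.7\pm1.1)\times10^{-7}$ & $6.5\times10^{-7}$\\ \hline
$K_0^*(1430)$ & $1330-1530$ & $(1.6\pm0.9)\times10^{-8}$ & $(2.4\pm1.3)\times10^{-7}$ & $4.6\times10^{-7}$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Upper bounds on ${\rm Br}(B^0\to(K^+\pi^-)_S\,\bar\nu\nu)$ for $1.1<q^2<6.0\,{\rm GeV}^2$, valid in the standard model and for any $1/R$. The muon input is the factor multiplying $\varrho\beta_0^{-3}$ in Eq.(\ref{b1}) or Eq.(\ref{b2}). The last column is a one-sided Gaussian limit.}
\end{table}

The LHC searches require $1/R\gtrsim1.4\,{\rm TeV}$ for typical values of the cutoff \cite{LHCUED}. With $m_t=163\,{\rm GeV}$ and $m_W=80.4\,{\rm GeV}$, Eq.(\ref{kk}) gives $\Delta<0.0072$ for $1/R\geq1.4\,{\rm TeV}$. The neutrino widths then rise by less than $1.0\%$, and $\varrho$ falls by at most $0.5\%$. So the allowed KK effects remain below the present short-distance error even after the hadronic input is removed. For the same reason, they do not disturb the extraction of $|F_1(q^2,k^2)|$ from Eq.(\ref{ff}), which can be compared with the predictions for any assignment of the scalar mesons.

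Each root of Eq.(\ref{quartic}) with $M_\perp\neq0$ also fixes the P-wave amplitudes. It gives the width of $B\to K^*\bar\nu\nu$ as $\varrho\,(A_0^2+A_\parallel^2+A_\perp^2)$, and the four complex ratios $V_a/A_a$. These ratios measure the sum of the $C_9$, dipole and charm-loop terms relative to the $C_{10}$ term, but they do not separate the three. They can also be used to choose among the roots, which needs qualitative information from outside a single point. For example, the photon pole makes the true $|V_\perp/A_\perp|$ large at small $q^2$, while the interchanged solution makes it small.

We have not applied Eqs.(\ref{main}) and (\ref{main2}) to data, and have not estimated the number of events they need. The LHCb collaboration has measured the full set of S--P interference observables, but as averages over $q^2$ bins and with modeled line-shapes \cite{LHCbNew}. Our formulas call for narrow bins, or for unbinned moments such as those proposed in Ref.\cite{Capdevila}. They apply to $B$ and $\bar B$ separately, and to the CP average if direct CP violation is neglected. Eqs.(\ref{fact}) and (\ref{short}) show that the errors are amplified near the irregular points and near the zeros of $a_\perp$ and $\sin2\delta$. In case II, the corrections to the resonance approximation are not controlled by our derivation, but they can be tested by adding a third mass, since all pairs of masses must give the same $|P|$.

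\section{Conclusion}

In this article, we express the widths of the decays $B\to S\bar\nu\nu$ and the form-factors $|F_1|$ through the angular distributions of the charged-lepton modes, with no assumption on the quark structure of the scalar mesons or on the size of the charm loops. For the $\kappa$, elastic unitarity reduces the $U(2)$ ambiguity of the amplitudes to the roots of a quartic equation, with the finite width and the lepton mass included exactly. For the other scalar mesons in the $b\to s$ transitions, the data at two masses give a closed solution in the resonance approximation. The UED model changes only the factor $6X^2/Y^2$. The present data give the limits in Table 1, and the full reconstruction requires data that are differential in both $q^2$ and $k^2$.

\end{document}
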